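\documentclass[11pt]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Effective monoids of rational surfaces over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Harbourne asked whether a rational surface whose monoid of effective divisor classes is finitely generated must be a Mori dream space. In characteristic zero, counterexamples come from line bundles of degree zero and infinite order on curves. Over finite fields no such bundles exist. We show that the answer is nevertheless negative over $\Fbar$ for every prime $p$, even if the monoid is free. Our second result describes the divisor that any such counterexample has to contain, and gives a positive answer when the anticanonical class is pseudoeffective. The examples are explicit compactifications of the affine plane.
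\end{abstract}

\section*{Introduction}

This note is concerned with the relation between two finiteness properties of a rational surface: finite generation of its Cox ring, and finite generation of the monoid of degrees occurring in that ring. The first property implies the second. Our aim is to decide whether the converse holds over the algebraic closure of a finite field.

Consider a smooth projective rational surface $X$ with Picard number $\rho$, and let $\Eff(X)\subset\Pic(X)$ be the monoid of classes of effective divisors. The Cox ring of $X$ is finitely generated, that is, $X$ is a \emph{Mori dream space}, precisely when the following two conditions hold (see \cite{HK}, \cite{AHL}):
\begin{itemize}
\item the cone spanned by $\Eff(X)$ is rational polyhedral, and
\item every nef divisor on $X$ is semiample.
\end{itemize}
Harbourne \cite[Question I.3.9]{H} asked whether $X$ is a Mori dream space as soon as $\Eff(X)$ is finitely generated.

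Positive results are known when the anticanonical divisor is big \cite{TVV} or has Iitaka dimension one \cite{AL}. Over the complex numbers a negative answer can be read off from known constructions, for instance from the generalized Halphen surfaces of Sakai \cite{S} or from the compactifications of $\mathbb C^2$ studied by Mondal \cite{M}, and we claim no novelty in that case. These surfaces carry a nef line bundle whose restriction to some curve, possibly non-reduced, has degree zero and infinite order.

Over $\Fbar$ this obstruction disappears. Line bundles of degree zero on projective curves are torsion, and by a theorem of Artin \cite{A} every big and nef divisor on a surface is semiample. Totaro \cite{T} showed that nef divisors need not be semiample over $\Fbar$, by constructing smooth curves of genus two and self-intersection zero on rational surfaces such that no multiple moves. We will see, however, that the effective monoids of his surfaces are not finitely generated. Our first result answers Harbourne's question over $\Fbar$.

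\begin{introtheorem}\label{thm:main}
For every prime $p$ there is a smooth projective rational surface $X$ over $\Fbar$, defined over $\F_p$, with the following properties:
\begin{itemize}
\item[\rm(a)] The monoid $\Eff(X)$ is freely generated by the classes of $\rho$ smooth rational curves.
\item[\rm(b)] There is a non-zero effective nef divisor $Z$ on $X$ with $h^0(X,nZ)=1$ for all $n\ge0$.
\end{itemize}
In particular, $X$ is not a Mori dream space. If $p\equiv1\pmod{10}$, then $X$ can be chosen with $\rho=14$.
\end{introtheorem}

\noindent
In these examples $Z$ contains all but one of the generating curves. Our second result shows that a divisor with this many components is unavoidable.

\begin{introtheorem}\label{thm:structure}
Let $X$ be a smooth projective rational surface over $\Fbar$ such that $\Eff(X)$ is finitely generated. Either $X$ is a Mori dream space, or it carries an effective nef divisor $Z$ with exactly $\rho-1$ irreducible components such that
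$$
   Z^2=0,\qquad K_X\cdot Z>0,\qquad h^0(X,nZ)=1\quad\text{for all }n\ge0 .
$$
\end{introtheorem}

Theorem~\ref{thm:structure} is proved in Section~\ref{sec:nef}. It implies that over $\Fbar$ the answer to Harbourne's question is positive for $\rho\le10$. We do not know whether there are counterexamples with $11\le\rho\le13$.

The surfaces of Theorem~\ref{thm:main} are constructed in Section~\ref{sec:plane}. They are compactifications of the affine plane whose cone of curves is spanned by the boundary, of the kind studied in \cite{CPR}, \cite{FJ} and \cite{GM}. The device of perturbing a binomial by a monomial with a negative exponent comes from \cite{M}. The main work, done in Section~\ref{sec:nomove}, is to show that the resulting obstruction survives all powers of Frobenius. This principle also underlies \cite{T}; here it takes the form of a residue computation.

We work over an algebraically closed field $k$, whose characteristic is arbitrary unless it is specified.

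\section{Nef divisors of self-intersection zero}\label{sec:nef}

In this section $X$ is a smooth projective rational surface, so that linear and numerical equivalence agree. We begin with a consequence of finite generation that holds over any field.

\begin{proposition}\label{prop:components}
Suppose that $\Eff(X)$ is finitely generated, and let $L$ be a nef divisor with $L^2=0$ which is not semiample. Then a positive multiple of $L$ is linearly equivalent to an effective divisor $Z$. Any such $Z$ satisfies $h^0(X,nZ)=1$ for all $n\ge0$ and has exactly $\rho-1$ irreducible components.
\end{proposition}

\begin{proof}
The cone $\mathcal E$ spanned by $\Eff(X)$ is rational polyhedral. It is therefore closed and contains all nef classes, and each of its rational points has an effective multiple. This gives the existence of $Z$. Note that $Z\ne0$.

Suppose that $h^0(X,nZ)\ge2$ for some $n$, and let $M$ be the moving part of $|nZ|$. Then $M$ is nef and $0\le M\cdot Z\le nZ^2=0$. By the index theorem the class of $M$ is a positive multiple of the class of $Z$. So $M^2=0$, and $|M|$ has no base points. Then $L$ is semiample, a contradiction.

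Since $Z$ is nef and $Z^2=0$, its class lies on the boundary of $\mathcal E$. A facet containing it has the form $\mathcal E\cap N^\perp$ with $N$ nef and $N\cdot Z=0$, and the index theorem shows that $N$ is proportional to $Z$. So $\mathcal E\cap Z^\perp$ is the only facet containing $Z$, and $Z$ lies in its relative interior.

Let $C$ be an irreducible curve with $Z\cdot C=0$. Then $Z-\delta C$ lies in $\mathcal E$ for small rational $\delta>0$, so some member of some system $|nZ|$ contains $C$. The only member is $nZ$, hence $C$ is a component of $Z$. The facet is spanned by such curves, so the components of $Z$ span the hyperplane $Z^\perp$. They are linearly independent, because a relation would give two distinct linearly equivalent effective divisors supported on $Z$, and thus $h^0(X,nZ)\ge2$ for large $n$.
\end{proof}

In Totaro's examples $Z$ is irreducible and $\rho>2$. Their effective monoids are therefore not finitely generated.

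For the proof of Theorem~\ref{thm:structure} we use two facts that are special to $\Fbar$: a big and nef line bundle on a projective surface is semiample (\cite{A}, \cite[Corollary 0.3]{K}), and a numerically trivial line bundle on a projective scheme is torsion (\cite[Lemma 2.16]{K}).

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
If $X$ is not a Mori dream space, then it carries a nef divisor $L$ which is not semiample. By the first fact $L^2=0$. Let $Z$ be as in Proposition~\ref{prop:components}. It remains to show that $K_X\cdot Z>0$.

Since $X$ is rational, we have $h^2(X,nZ)=h^0(X,K_X-nZ)=0$ for $n\ge0$. Riemann--Roch and $h^0(X,nZ)=1$ then give
\begin{equation}\label{eq:rr}
   h^1(X,nZ)=\frac n2\,K_X\cdot Z .
\end{equation}
In particular $K_X\cdot Z\ge0$. Suppose that $K_X\cdot Z=0$; we argue as in the familiar case of Halphen pencils. By adjunction $\chi(\cO_Z)=0$, so $H^1(Z,\cO_Z)\ne0$. The bundle $\cO_Z(Z)$ is numerically trivial, so $\cO_Z(mZ)\cong\cO_Z$ for some $m\ge1$. As $H^2(X,(m-1)Z)=0$, the restriction map $H^1(X,mZ)\to H^1(Z,\cO_Z)$ is surjective. This contradicts \eqref{eq:rr}.
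\end{proof}

\begin{corollary}\label{cor:small}
Let $k=\Fbar$ and let $\Eff(X)$ be finitely generated. If $-K_X$ is pseudoeffective, in particular if $\rho\le10$, then $X$ is a Mori dream space.
\end{corollary}

\begin{proof}
If $-K_X$ is pseudoeffective, then $K_X\cdot Z\le0$ for every nef divisor $Z$. For $\rho\le10$, Riemann--Roch gives $h^0(X,-K_X)\ge K_X^2+1\ge1$.
\end{proof}

\section{Compactifications of the affine plane}\label{sec:plane}

We now construct surfaces with free effective monoid. Fix coprime integers $a,b\ge2$ and grade the ring $R=k[x^{\pm1},y^{\pm1}]$ by
$$
   \deg x=a,\qquad \deg y=b .
$$
The \emph{leading form} of a non-zero element is its homogeneous component of highest degree, and the degree of the element is the degree of this form. Choose $\varepsilon\in R$ of degree less than $ab$, and put
$$
   g=y^a-x^b,\qquad T=g-\varepsilon .
$$
Let $w=y^a/x^b$, and let $t$ be a Laurent monomial of degree $-1$. Then $R=k[t^{\pm1},w^{\pm1}]$.

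Let $Y$ be the minimal resolution of the weighted projective plane $\PP(1,a,b)$. It is a toric compactification of $\mathbb A^2=\operatorname{Spec}k[x,y]$. Denote by $\ell\subset Y$ the strict transform of the curve at infinity. It is given by $t=0$ in the chart $\operatorname{Spec}k[t,w^{\pm1}]$, and $\ord_\ell=-\deg$ on $R$. Since $\varepsilon/x^b$ lies in $t\,k[t,w^{\pm1}]$, the functions
$$
   t\qquad\text{and}\qquad u=\frac T{x^b}=w-1-\frac\varepsilon{x^b}
$$
are local coordinates at the point $P\in\ell$ where $w=1$.

Blow up $P$, and then blow up $ab-1$ more times, each time at the point where the last exceptional curve meets the strict transform of the branch $u=0$. We denote the result by
$$
   \pi:X=X(a,b,\varepsilon)\to Y,
$$
and the irreducible exceptional curves, in order of appearance, by $E_1,\dots,E_{ab}$. The valuation $v_m=\ord_{E_m}$ is the monomial valuation in $t,u$ with $v_m(t)=1$ and $v_m(u)=m$. We write $v=v_{ab}$. Note that $v(T)=0$. If $\varepsilon$ has coefficients in the prime field, then $X$ is defined over the prime field.

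\begin{lemma}\label{lem:valuation}
Let $h\in R$ be non-zero of degree $d$, and let $g^n$ be the highest power of $g$ dividing its leading form. Then $t^dh$ is regular at $P$, the monomial $u^n$ occurs in its expansion, and
$$
   -d\le v_m(h)\le mn-d\qquad\text{for }1\le m\le ab .
$$
If $h\in k[x,y]$, then moreover $abn\le d$.
\end{lemma}

\begin{proof}
The element $t^dh$ lies in $k[t,w^{\pm1}]$, and its restriction to $\ell$ is $t^d$ times the leading form of $h$. As $g=x^b(w-1)$ and $u|_\ell=w-1$, this restriction vanishes to order exactly $n$ in $u$. So $u^n$ occurs, and $0\le v_m(t^dh)\le mn$. For the last statement note that $g$ is prime to $xy$, so a polynomial divisible by $g^n$ in $R$ is divisible by $g^n$ in $k[x,y]$.
\end{proof}

\begin{proposition}\label{prop:free}
The monoid $\Eff(X)$ is freely generated by the components of $X\setminus\mathbb A^2$. These are $\rho$ smooth rational curves.
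\end{proposition}

\begin{proof}
The boundary components are toric curves or exceptional curves of $\pi$, so they are smooth and rational. They form a basis of $\Pic(X)$, since $\mathbb A^2$ has trivial Picard group and only constant units. Every other irreducible curve is the closure of the zero set of an irreducible polynomial $f$, hence is linearly equivalent to $-\sum_B\ord_B(f)\,B$, where $B$ runs through the boundary components. It is thus enough to show that $\ord_B(f)\le0$ for all $B$.

For $B=E_m$ this follows from Lemma~\ref{lem:valuation}. The other components correspond to the rays of the fan of $Y$ other than $(1,0)$ and $(0,1)$. The fan of $\PP(1,a,b)$ has the rays $(1,0)$, $(0,1)$, $(-a,-b)$. It admits a smooth refinement obtained from the fan of $\PP^1\times\PP^1$ by subdividing only the negative quadrant, and this refinement contains all rays of the minimal resolution. So $\ord_B$ is a monomial valuation with non-positive values on $x$ and $y$, and again $\ord_B(f)\le0$.
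\end{proof}

Let $H$ be the pull-back to $Y$ of $ab$ times the curve at infinity, which is a Cartier divisor on $\PP(1,a,b)$. Let $E_m^*=E_m+\dots+E_{ab}$ be the total transform of the $m$-th exceptional curve, and put
\begin{equation}\label{eq:Z}
   Z=\pi^*H-\sum_{m=1}^{ab}E_m^* .
\end{equation}

\begin{proposition}\label{prop:Z}
The divisor $Z$ is non-zero, effective and nef, and $Z^2=0$. Every rational function in $H^0(X,nZ)$ is a polynomial $f\in k[x,y]$ with $v(f)\ge0$.
\end{proposition}

\begin{proof}
The divisor $Z$ is supported on the boundary. The strict transform $\tilde\ell$ has coefficient $ab$, the curve $E_m$ has coefficient $ab-m$, and the other coefficients are those of $H$. So $Z$ is effective and does not contain $E_{ab}$, which gives the last statement.

We have $H\cdot\ell=1$, and only the first centre lies on $\ell$, because $u=0$ is transversal to $\ell$. Hence $Z\cdot\tilde\ell=0$. The exceptional curves of $Y\to\PP(1,a,b)$ also have intersection zero with $Z$. Finally, $Z\cdot E_m=0$ for $m<ab$, and $Z\cdot E_{ab}=1$. So $Z$ is orthogonal to each of its components. It is therefore nef of self-intersection zero.
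\end{proof}

\section{Nef divisors that do not move}\label{sec:nomove}

\subsection{An obstruction from leading forms}

We keep the notation of Section~\ref{sec:plane} and look for conditions under which no multiple of $Z$ moves. Consider the vector space
$$
   V=k[x,y]+\{r\in R\mid v(r)>0\}\subset R .
$$
The first step reduces the problem to polynomials in the single element $T$.

\begin{lemma}\label{lem:reduction}
If $h^0(X,nZ)\ge2$ for some $n$, then $Q(T)\in V$ for some non-constant polynomial $Q$ in one variable.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:Z} there is a polynomial $f$ of degree $d>0$ with $v(f)\ge0$. In the expansion $t^df=\sum c_{rs}t^ru^s$ only terms with $r+abs\ge d$ occur. Lemma~\ref{lem:valuation} shows that $e=d/ab$ is an integer and that $c_{0e}\ne0$. So
$$
   Q(z)=\sum_{s=0}^e c_{d-abs,\,s}\,z^s
$$
is non-constant, and $v\bigl(f-Q(u/t^{ab})\bigr)>0$. Now $T$ is the product of $u/t^{ab}$ and a power of $w$, and $v(w-1)>0$. Hence $v\bigl(f-Q(T)\bigr)>0$.
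\end{proof}

For $d>0$ let $\nu(d)$ be the smallest integer greater than $d/ab$. We call a homogeneous element of degree $d>0$ \emph{obstructed} if it does not lie in
$$
   k[x,y]+g^{\nu(d)}R .
$$

\begin{lemma}\label{lem:obstructed}
An element of $R$ with obstructed leading form does not lie in $V$.
\end{lemma}

\begin{proof}
Let $h=f+r$ have degree $d>0$, with $f\in k[x,y]$ and $v(r)>0$. We show that its leading form is not obstructed. We may assume that $r\ne0$. Let $e=\deg r$. By Lemma~\ref{lem:valuation} the leading form of $r$ is divisible by a power $g^n$ with $abn>e$, and so it is not a polynomial. If $e>d$, then $f$ and $-r$ would have the same leading form, which is impossible. Thus $e\le d$. The component of $r$ in degree $d$ is then either zero or divisible by $g^{\nu(d)}$, and the assertion follows.
\end{proof}

We now exhibit elements that remain obstructed under Frobenius. Call a pair of positive integers $(i,j)$ \emph{admissible} if $i/b+j/a<1$ and if, in case $k$ has characteristic $p>0$, the following holds in addition: $p$ does not divide $ab$, and the base $p$ expansions
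$$
   \frac ib=\sum_{s\ge1}\alpha_sp^{-s},\qquad \frac ja=\sum_{s\ge1}\beta_sp^{-s}
$$
satisfy $\alpha_s+\beta_s\le p-1$ for all $s$. Addition without carrying plays a similar role for $F$-pure thresholds of diagonal hypersurfaces \cite{He}.

\begin{proposition}\label{prop:residue}
Let $(i,j)$ be admissible and let $\mu=x^{b-i}y^{-j}$. Let $q=1$ in characteristic zero, and let $q=p^s$ with $s\ge0$ in characteristic $p$. Then $g^n\mu^q$ is obstructed for all $n\ge0$.
\end{proposition}

\begin{proof}
As $q$ is prime to $ab$, we can write
$$
   qi=bA+I,\qquad qj=aB+J\qquad\text{with }0<I<b,\quad 0<J<a .
$$
We claim that
\begin{equation}\label{eq:digits}
   aI+bJ<ab\qquad\text{and}\qquad\binom{q-1-A}{B}\ne0\ \text{ in }k .
\end{equation}
For $q=1$ this is clear. In characteristic $p$ both expansions are purely periodic. Since $i/b+j/a<1$, the inequality $\alpha_r+\beta_r\le p-1$ is strict at least once in every common period. The numbers $I/b$ and $J/a$ arise by deleting the first $s$ digits, so their sum is less than $1$. Moreover $q-1-A$ has the digits $p-1-\alpha_r$ and $B$ has the digits $\beta_r$, for $1\le r\le s$. The binomial coefficient is therefore non-zero by Lucas' theorem. This proves \eqref{eq:digits}.

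The element $g^n\mu^q$ has the positive degree
$$
   d=abn+q(ab-ai-bj)=ab(n+q-A-B)-(aI+bJ) .
$$
By \eqref{eq:digits} we have $\nu:=\nu(d)=n+q-A-B$. If $h\in R$ is homogeneous of degree $d$, then $hx^Iy^J/g^\nu$ has degree zero. It is thus a rational function of $w$, with poles at most at $0,1,\infty$. Consider the linear form
$$
   \lambda(h)=\Res_{w=1}\ \frac{h\,x^Iy^J}{g^\nu}\,\frac{dw}w .
$$
It vanishes if $g^\nu$ divides $h$. If $h$ is a monomial in $k[x,y]$, then $hx^Iy^J$ is a monomial of degree $ab\nu$ with both exponents positive, so it equals $x^{b(\nu-m)}y^{am}$ with $0<m<\nu$. The differential form in question is then $w^{m-1}(w-1)^{-\nu}dw$. Its only pole is at $w=1$, so $\lambda(h)=0$ by the residue theorem. Hence $\lambda$ vanishes on all homogeneous elements of degree $d$ that are not obstructed. On the other hand,
$$
   \lambda(g^n\mu^q)=\Res_{w=1}\frac{w^{-B-1}\,dw}{(w-1)^{q-A-B}}
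   =\binom{-B-1}{q-A-B-1}=\pm\binom{q-1-A}{B},
$$
which is non-zero by \eqref{eq:digits}.
\end{proof}

\begin{theorem}\label{thm:criterion}
Let $(i,j)$ be admissible. In characteristic $p>0$ assume in addition that $p$ divides $ai+bj$. Then on the surface $X=X(a,b,x^{b-i}y^{-j})$ we have $h^0(X,nZ)=1$ for all $n\ge0$.
\end{theorem}

\begin{proof}
Put $\mu=x^{b-i}y^{-j}$ and $c=ai+bj$. Write a positive integer $n$ as $n=qm$, where $q$ is as in Proposition~\ref{prop:residue} and $m\ne0$ in $k$. Since $T^n=(g^q-\mu^q)^m$, the leading form of $T^n-g^n$ is
$$
   -m\,g^{n-q}\mu^q,\qquad\text{of degree }q(abm-c).
$$
It is obstructed by Proposition~\ref{prop:residue}. These degrees are distinct for distinct $n$. In characteristic zero this is clear. In characteristic $p$ the factor $abm-c$ is prime to $p$, because $p$ divides $c$ but not $abm$; so the degree determines $q$ and $m$.

It follows that for every non-constant polynomial $Q$ the element $Q(T)-Q(g)$ has obstructed leading form. By Lemma~\ref{lem:obstructed} it does not lie in $V$. Since $Q(g)\in k[x,y]$, we get $Q(T)\notin V$, and Lemma~\ref{lem:reduction} gives the assertion.
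\end{proof}

\subsection{Examples in every characteristic}

It remains to find integers satisfying the hypotheses of Theorem~\ref{thm:criterion}.

\begin{proposition}\label{prop:data}
For each row of the following table, $a$ and $b$ are coprime and the hypotheses of Theorem~\ref{thm:criterion} hold.
\begin{center}
\begin{tabular}{c|cccc}\hline
\rm characteristic & $a$ & $b$ & $i$ & $j$\\ \hline
$0$ & $2$ & $3$ & $1$ & $1$\\
$2$ & $23$ & $89$ & $64$ & $6$\\
$p\ge3$ & $p^2+p+1$ & $2p+2$ & $p$ & $p(p+1)/2$\\ \hline
\end{tabular}
\end{center}
\end{proposition}

\begin{proof}
In the first row we only need $1/3+1/2<1$. In the second row $ab=2^{11}-1$, and in base $2$ we have
$$
   \frac{64}{89}=\frac{1472}{2047}=0.\overline{10111000000},\qquad
   \frac{6}{23}=\frac{534}{2047}=0.\overline{01000010110}.
$$
No position carries the digit $1$ in both expansions, and $ai+bj=2006$ is even and less than $ab$.

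In the third row $a$ is odd and congruent to $1$ modulo $p+1$, so it is prime to $b$. The prime $p$ divides $i$ and $j$, but not $ab$. With $\delta=(p-1)/2$ we have in base $p$
$$
   \frac ib=\frac{\delta p}{p^2-1}=0.\overline{\delta\,0},\qquad
   \frac ja=\frac{\delta(p^2+p)}{p^3-1}=0.\overline{\delta\,\delta\,0}.
$$
All sums of corresponding digits are at most $p-1$. The sixth one is zero, so $i/b+j/a<1$.
\end{proof}

Together with Propositions~\ref{prop:free} and~\ref{prop:Z}, this proves statements (a) and (b) of Theorem~\ref{thm:main}. One also sees directly that the Cox ring is not finitely generated. Suppose that it had finitely many homogeneous generators, and let $B$ be a component of $Z$. The degrees of the generators not vanishing identically on $B$ would span a rational polyhedral cone containing all ample classes, and hence $Z$. Some multiple of $Z$ would then have a section not vanishing identically on $B$, contrary to (b).

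\begin{example}
For the first row of the table, $Y$ has Picard number $4$, so $X(2,3,x^2/y)$ has Picard number $10$. Here $K_X\cdot Z=0$, and over $\mathbb C$ we recover a generalized Halphen surface in the sense of \cite{S}. Over $\Fbar$ the same construction gives a Mori dream space for every $p$, by Proposition~\ref{prop:free} and Corollary~\ref{cor:small}.
\end{example}

\subsection{An example of Picard number fourteen}

The surfaces just found in characteristic $p$ have Picard number greater than $ab$, which grows with $p$. The reason is that $p$ has to divide $ai+bj<ab$. We finally show that this divisibility can be avoided by using two monomials in $\varepsilon$.

Let $a=2$ and $b=5$. The boundary of $Y$ corresponds to the four rays $(-1,-2)$, $(-2,-5)$, $(-1,-3)$, $(0,-1)$, so the surfaces $X(2,5,\varepsilon)$ have Picard number $14$. Put
$$
   \mu_3=x^4/y,\qquad \mu_1=x^3/y,
$$
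where the index is the degree. The following statement completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}
Let $k$ have characteristic $p\equiv1\pmod{10}$, and let $X=X(2,5,\mu_3+\mu_1)$. Then $h^0(X,nZ)=1$ for all $n\ge0$.
\end{proposition}

\begin{proof}
The fractions $1/2$, $1/5$ and $2/5$ have the constant digits $(p-1)/2$, $(p-1)/5$ and $2(p-1)/5$. So the pairs $(1,1)$ and $(2,1)$ are admissible, and all elements $g^n\mu_3^q$ and $g^n\mu_1^q$, with $q$ a power of $p$, are obstructed by Proposition~\ref{prop:residue}. We first correct $T^p$ by a lower power of $T$, and then argue as in Theorem~\ref{thm:criterion}.

Let $e=\nu(3p)=(3p+7)/10$, so that $0<e<p$. The part of $R/g^eR$ of degree $3p$ has dimension $e$. There are $e-1$ monomials of degree $3p$ in $k[x,y]$, and they remain independent modulo $g^e$. The quotient by their span is therefore one-dimensional. As $\mu_3^p$ and $g^{e-1}\mu_3$ are both obstructed, we can write
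$$
   \mu_3^p=\gamma\,g^{e-1}\mu_3+f_0+g^eh_0
$$
with $\gamma\in k^*$, a homogeneous polynomial $f_0$ of degree $3p$, and a homogeneous element $h_0\in R$ of degree $-7$ (where $f_0$ and $h_0$ may be zero). Put
$$
   S=T^p-\frac\gamma e\,T^e .
$$
We have $T^p=g^p-\mu_3^p-\mu_1^p$. Up to terms of degree at most $3p-7$, the element $T^e$ equals $g^e-e\,g^{e-1}(\mu_3+\mu_1)$, and $g^eh_0$ equals $T^eh_0$. Hence
$$
   S=F+r+\eta,\qquad\text{where}\quad F=g^p-f_0-\frac\gamma e\,g^e,\quad r=-T^eh_0,
$$
and where $\eta$ has leading form $\gamma\,g^{e-1}\mu_1$, of degree $3p-2$. Here $F$ is a polynomial with leading form $g^p$, and $v(r)\ge7$ by Lemma~\ref{lem:valuation}.

The products $T^mS^n$ with $0\le m<p$ and $n\ge0$ form a basis of $k[T]$. Since $v(T)=0$, $v(S)\ge0$ and $v(r)>0$, the product $T^mS^n$ is congruent modulo $V$ to
$$
   h_{m,n}=T^m(F+\eta)^n-g^mF^n .
$$
In the expansion of $T^m(F+\eta)^n$, replacing a factor $g$ by $\mu_3$ or $\mu_1$ lowers the degree by $7$ or $9$, and replacing a factor $F$ by $\eta$ lowers it by $7p+2$. This gives the leading forms:
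\begin{itemize}
\item For $m>0$, the leading form of $h_{m,n}$ is $-m\,g^{m+pn-1}\mu_3$. Its degree is $10(m+pn)-7$, which is congruent to $3$ modulo $10$ and determines $(m,n)$.
\item For $m=0$ and $n=qn'>0$, with $q$ a power of $p$ and $p\nmid n'$, the leading form is $n'\gamma^q\,g^{p(n-q)+q(e-1)}\mu_1^q$. Its degree is $q(10pn'-7p-2)$, which is congruent to $1$ modulo $10$. As the second factor is prime to $p$, the degree determines $n$.
\end{itemize}
So the elements $h_{m,n}$ with $(m,n)\ne(0,0)$ have obstructed leading forms of pairwise distinct degrees. Every non-constant polynomial in $T$ is therefore congruent modulo $V$ to an element with obstructed leading form. Lemmas~\ref{lem:obstructed} and~\ref{lem:reduction} now give the assertion.
\end{proof}

\end{document}
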